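\documentclass[12pt]{article}
\title{Decomposing groups interpretable in algebraically closed and real closed valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dfg}{\textit{dfg}}
\newcommand{\fsg}{\textit{fsg}}

\newtheorem{theorem}{Theorem}[section]
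\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
A group has \dfg{} (respectively \fsg) if it carries a global type whose left translates are all definable over (respectively finitely satisfiable in) one small model. We prove that every definably amenable group interpretable in a real closed or algebraically closed valued field is an extension of an \fsg{} group by a \dfg{} group. In the algebraically closed case, we show that such a group has a limit stably dominated interpretable normal subgroup whose quotient is internal to the value group. This was previously known for abelian groups. In residue characteristic $0$, we show that an \emph{arbitrary} interpretable group $G$ has a limit stably dominated interpretable subgroup $H$ with $H\backslash G/H$ internal to the value group. For these fields, this solves the double coset problem of Hrushovski and Rideau-Kikuchi.
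\end{abstract}

\section{Introduction}
This paper concerns groups interpretable in algebraically closed valued fields (ACVF) and in real closed fields with a proper convex valuation ring (RCVF). We write $k$ for the residue field and $\Gamma$ for the value group. A group is \emph{definably amenable} if its definable subsets carry a left invariant finitely additive probability measure. There are two extreme cases. A group has \emph{definable f-generics} (\dfg) if some global type on it has all its left translates definable over one small model. It has \emph{finitely satisfiable generics} (\fsg) if the same holds with ``finitely satisfiable in'' in place of ``definable over.'' Our first theorem reduces the general case to these two.

\begin{theorem}\label{th1}
A group $G$ interpretable in a model of ACVF or RCVF is definably amenable if and only if there is a short exact sequence of interpretable groups
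\[ 1\to H\to G\to C\to 1 \]
in which $H$ has \dfg{} and $C$ has \fsg. One can take $C$ to be a definably compact group in the o-minimal structure $\Gamma$ (for ACVF) or $k\sqcup\Gamma$ (for RCVF).
\end{theorem}

Conversano and Pillay obtained such a decomposition in o-minimal fields \cite{cp}, and Pillay and Yao raised the question for distal theories \cite[Question~1.19]{py}. Theorem~\ref{th1} answers it for the distal theory RCVF. In $p$-adically closed fields, the decomposition is due to Johnson and Yao for abelian definable groups \cite{jy}, and to Pillay, Yao and Zhang for all definably amenable definable groups \cite{pyz}. Zhang extended it to $P$-minimal fields with definable Skolem functions \cite{zhang}. These $p$-adic proofs build $H$ from one-dimensional pieces, and for interpretable groups dimension no longer forces that process to stop \cite[\S5]{jy}. We construct $H$ from above instead.

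For ACVF we obtain much more. Hrushovski and Rideau-Kikuchi call a group \emph{limit stably dominated} if it is a directed union of connected stably dominated subgroups, indexed by a pro-definable set. They proved that an \emph{abelian} interpretable group is an extension of a $\Gamma$-internal group by a limit stably dominated one \cite[Theorem~1.8]{hrk}. We determine exactly which groups have this form. They include all solvable groups.

\begin{theorem}\label{th2}
A group $G$ interpretable in a model of ACVF, of any characteristic, is definably amenable if and only if it has a limit stably dominated interpretable normal subgroup $H$ such that $G/H$ is $\Gamma$-internal.
\end{theorem}

For a group like $\mathrm{SL}_n$ one cannot ask for $H$ to be normal. Hrushovski and Rideau-Kikuchi proposed, as the optimal non-abelian statement, that one can always make the double coset space $\Gamma$-internal \cite[Problem~1.9]{hrk}. They pose this for metastable theories of finite rank, with ACVF as the motivating example. Our main theorem proves it for ACVF in residue characteristic $0$.

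\begin{theorem}\label{th3}
Let $G$ be any group interpretable in an algebraically closed valued field of residue characteristic $0$.
\begin{enumerate}
\item There is a definably amenable interpretable subgroup $B$ such that $B\backslash G/B$ is finite.
\item There is a limit stably dominated interpretable subgroup $H$ such that $H\backslash G/H$ is $\Gamma$-internal.
\end{enumerate}
\end{theorem}

Besides Theorem~\ref{th2}, the proof uses the description of definably semisimple groups by Halevi, Hasson and Peterzil \cite{hhp}.

\subsection{Outline}
Section~\ref{tools} collects the tools. In Section~\ref{sec3} we prove Theorem~\ref{th1}. We find a type-definable normal subgroup $N$ which controls all quotients of $G$ living in $k\sqcup\Gamma$, and then deform an f-generic type into a \emph{definable} type fixed by $N$. The idea of taking a limit along a cofinal definable type in an o-minimal sort comes from \cite{hrk}. Section~\ref{sec4} proves Theorem~\ref{th2}. Section~\ref{sec5} proves Theorem~\ref{th3} and states what remains open (Conjecture~\ref{conj}).

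Appendices~\ref{appA} and \ref{appB} prove two statements from Section~\ref{tools} which are variants of known results.

\subsection{Notation and conventions}
The theory $T$ is RCVF or a completion of ACVF, with a constant for a nonzero element of positive valuation. It has NIP. From now on we work in $T^{\mathrm{eq}}$, so ``definable'' means ``interpretable with parameters.'' The monster model is $\Mm$, and global types are realized in a larger monster $\Ll\succ\Mm$. We write $K$ for the valued field, $\Oo$ for its valuation ring and $\mm$ for the maximal ideal. A \emph{maximal} model is a small, maximally complete model. Every small set lies in one.

Let $\Omega=k\sqcup\Gamma$. We write $\Omega(B)$ for $\dcl(B)\cap\Omega$, and likewise $K(B)$, $k(B)$, $\Gamma(B)$. The sorts $k$ and $\Gamma$ are stably embedded and orthogonal, and up to constants they are a pure field and a pure ordered group \cite{hhm1,mellor}. Hence $\Omega$ eliminates imaginaries and $\exists^\infty$, and $\acl$ gives a dimension on $\Omega$. By Abhyankar's inequality, the definable images of a fixed definable set in powers of $\Omega$ have bounded dimension.

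We split $\Omega$ into an o-minimal part $\Omega_o$ and a stable part $\Omega_s$. In ACVF these are $\Gamma$ and $k$. In RCVF, $\Omega_s$ is empty, and we order $\Omega_o=\Omega$ by placing $k$ below $\Gamma$, with a point in between.

For a definable type $q$ on a group $G$ and a formula $\varphi(x,y)$, let $\Stab_\varphi(q)$ be the definable subgroup of those $g$ such that $\varphi(hgx,b)\in q\Leftrightarrow\varphi(hx,b)\in q$ for all $h\in G$ and all $b$. The intersection of these groups is $\Stab(q)$. As usual, $G^0$ is the intersection of the definable subgroups of finite index.

\section{Tools}\label{tools}
Sections~\ref{amen} and \ref{fams} contain general facts on \dfg{} and on families of subgroups. Sections~\ref{omega} and \ref{domsec} describe $\Omega$ and the way it controls types.

\subsection{Amenability and \dfg}\label{amen}
\begin{fact}\label{basic}
Let $G$ be a definable group and $H$ a definable normal subgroup.
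\begin{enumerate}
\item $G$ is definably amenable iff some global type on $G$ has all its left translates invariant over one small model \cite[\S5]{hp}.
\item If $H$ and $G/H$ have \dfg, then so does $G$ \cite[Theorem~B.6]{jy}.
\item Solvable, \dfg{} and \fsg{} groups are definably amenable. Definable amenability passes to quotients and to subgroups of finite index, and from $H$ and $G/H$ to $G$. It holds for $G$ if each finite subset of $G$ lies in a definably amenable definable subgroup.
\end{enumerate}
\end{fact}
For extensions in (3), take a definable invariant measure $\mu$ on $H$ \cite[Lemma~5.8]{hp}, and measure $X\subseteq G$ by integrating $gH\mapsto\mu(H\cap g^{-1}X)$ over $G/H$. The last assertion follows from compactness of the space of measures.

\begin{fact}[{\cite[Lemmas~2.3, 2.4]{hrk}}]\label{trans}
If $\tp(a/\Mm)$ is $\acl(B)$-definable, and $b$ realizes an $\acl(Ba)$-definable type over $\acl(\Mm a)$, then $\tp(ab/\Mm)$ is $\acl(B)$-definable.
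\end{fact}

The next lemma is well known.
\begin{lemma}\label{dense}
Every non-empty $B$-definable set $X$ carries an $\acl(B)$-definable global type.
\end{lemma}
\begin{proof}
By pulling back to a power of $K$ and using Fact~\ref{trans}, we reduce to $X\subseteq K$. In RCVF, which is weakly o-minimal, take the type generated by the final segments of $X$. In ACVF, take the generic type of an outer ball in the Swiss cheese decomposition of $X$.
\end{proof}

The following argument is a variant of those in \cite[Appendix~B]{jy}.
\begin{lemma}\label{subdfg}
Let $H\le G$ be definable groups. If some definable global type $q$ on $G$ has a small orbit under left translation by $H$, then $H$ has \dfg. In particular, definable subgroups of \dfg{} groups have \dfg.
\end{lemma}
\begin{proof}
Take a small model $M$ defining $G$, $H$ and every $hq$ with $h\in H$. Let $a\models q$ and let $c$ code the coset $Ha$. By Lemma~\ref{dense} there is an $\acl(Mc)$-definable type on $Ha$. Let $b$ realize it over $\acl(\Mm a)$. Then $ab^{-1}\in H$. For $h\in H(\Mm)$, the type $\tp(ha/\Mm)$ is $M$-definable and $c\in\dcl(M,ha)$. So $\tp(hab^{-1}/\Mm)$ is $M$-definable by Fact~\ref{trans}. Thus $\tp(ab^{-1}/\Mm)$ witnesses \dfg.
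\end{proof}

\subsection{Families of subgroups}\label{fams}
\begin{lemma}\label{cover}
Let $(H_z)_{z\in Z}$ be a definable family of subgroups of $G$, and put $Z_A=\{z\in Z:A\subseteq H_z\}$. Let $N\subseteq G$ be type-definable, with $Z_A\ne\varnothing$ for all finite $A\subseteq N$. Then there are a definable set $W\supseteq N$ and $n<\omega$ such that
\[ \{Z_A : A\subseteq W,\ |A|\le n\} \]
is a downward directed family of non-empty sets. In particular, every small subset of $W$ lies in some $H_z$.
\end{lemma}
\begin{proof}
We run the Baldwin--Saxl argument with elements in place of subgroups. Suppose that $A=\{g_1,\dots,g_m\}$ and that $Z_{A'}\neq Z_A$ for all $A'\subsetneq A$. Then there are $z_i$ with $g_j\in H_{z_i}\Leftrightarrow j\ne i$. For $I\subseteq\{1,\dots,m\}$, the ordered product $\prod_{j\in I}g_j$ lies in $H_{z_i}$ iff $i\notin I$. By NIP, $m$ is at most some fixed $n$. So every finite $A$ has a subset $A'$ of size at most $n$ with $Z_{A'}=Z_A$.

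The set of $n$-tuples lying in a common $H_z$ is definable and contains $N^n$. By compactness it contains $W^n$ for some definable $W\supseteq N$. Directedness follows from $Z_A\cap Z_{A'}=Z_{A\cup A'}$, and the last statement follows by saturation.
\end{proof}

\subsection{Types and groups in $\Omega$}\label{omega}
The following holds because $\Omega_o$ is o-minimal and stably embedded.
\begin{fact}\label{omin}
\begin{enumerate}
\item Definable types on $\Omega_o^e$ are uniformly definable: for each formula $\varphi$, their $\varphi$-definitions are instances of one formula. Consequently they form a pro-definable set \cite{cky}.
\item Every definable downward directed family of non-empty subsets of $\Omega_o^e$ extends to a definable type \cite[Proposition~2.17]{ag}.
\end{enumerate}
\end{fact}

\begin{proposition}\label{omegagroups}
Let $Q$ be a group definable in $\Omega$.
\begin{enumerate}
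\item In ACVF, $Q$ is definably amenable.
\item If $Q$ is definably amenable, it has a definable normal \dfg{} subgroup whose quotient is a definably compact \fsg{} group definable in $\Omega_o$.
\end{enumerate}
\end{proposition}
Appendix~\ref{appB} assembles this from the literature.

\subsection{Domination}\label{domsec}
\begin{definition}
Let $M$ be a small model and $B\supseteq M$. Write $a\sim_B a'$ if $F(a)=F(a')$ for every $B$-definable function $F$ into $\Omega$. Say that $a$ and $b$ are \emph{independent} over $M$ if $\Omega(Ma)$ and $\Omega(Mb)$ are $\acl$-independent over $\Omega(M)$. Say that $a\in\Ll$ is \emph{free} over $M$ if it is independent over $M$ from every $b\in\Mm$.
\end{definition}
Characteristic functions show that $a\sim_Ba'$ implies $a\equiv_Ba'$. The next statement is a form of \cite[Proposition~12.11]{hhm2} and \cite[Corollary~2.6]{ehm}. We prove it in Appendix~\ref{appA}.

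\begin{proposition}\label{dom}
Let $a$ and $b$ be independent over a maximal model $M$.
\begin{enumerate}
\item If $a\sim_Ma'$ and $b\sim_Mb'$, then $(a,b)\sim_M(a',b')$.
\item $\Gamma(Mab)=\Gamma(Ma)+\Gamma(Mb)$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{free}
If $a$ is free over a maximal model $M$, then $a\sim_Ma'$ implies $a\sim_\Mm a'$, by Proposition~\ref{dom}. If $\tp(a/\Mm)$ is $M$-invariant, then $a$ is free over $M$. Indeed, the locus over $k(\Mm)$ of a tuple from $k(Ma)$ is fixed by $\Aut(\Mm/M)$, so it is defined over $k(M)$. For the same reason $\Gamma(Ma)\cap\Gamma(\Mm)=\Gamma(M)$.
\end{remark}

\begin{lemma}\label{unif}
If $M$ is maximal and $a\notin M$, then $\Omega(Ma)\ne\Omega(M)$. Moreover, $T^{\mathrm{eq}}$ eliminates $\exists^\infty$.
\end{lemma}
\begin{proof}
Suppose $\Omega(Ma)=\Omega(M)$ and $a'\equiv_Ma$. Then $a'\sim_Ma$, and $a$ is independent from itself. So $(a,a)\sim_M(a',a)$, giving $a'=a$. Hence $a\in M$.

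It follows that a definable set is infinite iff it has a definable map to $\Omega$ with infinite image. As $\Omega$ is stably embedded and eliminates $\exists^\infty$, this is an open condition on the parameters. Being infinite is also a closed condition, so it is definable.
\end{proof}

The next lemma lets us deform an invariant type by moving its o-minimal part.
\begin{lemma}\label{chart}
Let $M$ be maximal, let $p$ be a global $M$-invariant type, and let $a\models p$. Let $f$ be an $M$-definable function such that $f(a)\in\Omega_o^e$ is a basis of $\Omega(Ma)\cap\Omega_o$ over $M$. One can assign to each formula $\varphi(x,y)$ over $M$ a formula $\varphi^*(z,y)$ over $M$ with the following property. For every global type $r\supseteq\tp(f(a)/M)$ of dimension $e$, the set
\[ p_r=\{\varphi(x,b):\varphi^*(z,b)\in r\} \]
is a complete global type whose realizations are free over $M$. For $r=\tp(f(a)/\Mm)$ we have $p_r=p$.
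\end{lemma}
\begin{proof}
Let $s(a)$ enumerate $\Omega(Ma)\cap\Omega_s$, where $s$ is a tuple of $M$-definable functions. By stability of $\Omega_s$, the type $\sigma=\tp(s(a)/\Mm)$ is $M$-definable. Call $a'$ \emph{admissible} if $a'\equiv_Ma$, $s(a')\models\sigma$ and $\dim(f(a')/\Mm)=e$. Then $a$ is admissible, and admissible elements are free over $M$. By orthogonality, each $r$ as in the statement is $\tp(f(a')/\Mm)$ for an admissible $a'$. So it suffices to find $\varphi^*$ such that
\[ \varphi(a',b)\iff\varphi^*(f(a'),b)\qquad\text{for all admissible $a'$ and all $b\in\Mm$.} \]

Consider the partial type over $M$ saying that $x$ and $x'$ realize $p|M$, that $f(x)=f(x')$ and $s(x)=s(x')$, and that $x$ and $y$ are independent over $M$. It implies $x\sim_Mx'$, because $\acl=\dcl$ in $\Omega_o$. By Proposition~\ref{dom} it implies $\varphi(x,y)\leftrightarrow\varphi(x',y)$. By compactness, we may weaken the conditions on $x'$ to $\theta(x')\wedge f(x')=f(x)\wedge s_0(x')=s_0(x)$, for some $\theta\in p|M$ and some finite subtuple $s_0$ of $s$. Let $\psi(z,w,y)$ be
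\[ \exists x'\,\big(\theta(x')\wedge f(x')=z\wedge s_0(x')=w\wedge\varphi(x',y)\big). \]
For admissible $a'$ and $b\in\Mm$, we get $\varphi(a',b)\Leftrightarrow\psi(f(a'),s_0(a'),b)$. By orthogonality, $\psi(f(a'),w,b)$ defines an $\Mm$-definable set. We can therefore take $\varphi^*(z,y)$ to be the $\sigma$-definition of $\psi$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec3}
Let $G$ be a definably amenable group. Fix a global type $p$ on $G$ and a maximal model $M$ defining $G$, such that every left translate of $p$ is $M$-invariant. Let $a\models p$, and put
\[ N=\{g\in G(\Mm):ga\sim_\Mm a\}. \]
This is a subgroup, since translation by $G(\Mm)$ preserves $\sim_\Mm$. The first lemma imitates the description of $G^{00}$ as the stabilizer of an f-generic type \cite[\S5]{hp}.

\begin{lemma}\label{N}
We have $N=\{h^{-1}h':h,h'\in G(\Mm),\ h\sim_Mh'\}$. Hence $N$ is type-definable and normal.
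\end{lemma}
\begin{proof}
Suppose $h\sim_Mh'$. As $a$ is free, Proposition~\ref{dom} gives $ha\sim_Mh'a$. The type of $ha$ over $\Mm$ is $M$-invariant, so $ha\sim_\Mm h'a$ by Remark~\ref{free}. Thus $h^{-1}h'\in N$.

Conversely, let $g\in N$ and let $a_0\in G(\Mm)$ realize $p|Mg$. Then $ga_0\sim_Ma_0$, and we can take $h=(ga_0)^{-1}$ and $h'=a_0^{-1}$.

This description is type-definable and does not mention $p$. Replacing $p$ by $gp$ replaces $N$ by $gNg^{-1}$, so $N$ is normal.
\end{proof}

Let $X\supseteq N$ be a definable normal subgroup. By Lemma~\ref{N} and compactness, $G\to G/X$ factors through a definable map $G\to\Omega^n$. So $G/X$ is definably isomorphic to a group definable in $\Omega$. Fix such a subgroup $H_0$ with $\dim(G/H_0)$ as large as possible.

\begin{lemma}\label{containN}
\begin{enumerate}
\item If $X\supseteq N$ is a definable subgroup, then $[H_0:H_0\cap X]$ is finite.
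\item If $(X_c)$ is a definable family of subgroups of $G$, then $\{c:N\subseteq X_c\}$ is definable.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Let $X'$ be the intersection of $H_0$ with all conjugates of $X$. It is definable and normal, and contains $N$. By the choice of $H_0$, the kernel of $G/X'\to G/H_0$ has dimension $0$, so it is finite.
\item By (1) and Lemma~\ref{unif}, the groups $H_0\cap X_c$ with $N\subseteq X_c$ have uniformly bounded index in $H_0$. By the Baldwin--Saxl theorem \cite[\S8.1]{simon}, so do their finite intersections. Their total intersection $Y$ is therefore a finite intersection, and is definable. Now $N\subseteq X_c$ iff $Y\subseteq X_c$. \qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{key}
Some definable global type on $G$ is fixed by $N$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{chart} to $p$. For a formula $\varphi(x,y)$ over $M$, let $\varphi^\dagger(z;h,y)$ be the formula assigned to $\varphi(hx,y)$. For \emph{any} definable type $r$ on $\Omega_o^e$, put
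\[ \St_\varphi(r)=\{g\in G:\ \varphi^\dagger(z;hg,b)\in r\Leftrightarrow\varphi^\dagger(z;h,b)\in r\ \text{ for all $h\in G$ and all $b$}\}. \]
These are subgroups of $G$, and they are uniformly definable as $r$ varies, by Fact~\ref{omin}(1). When $p_r$ is defined, it is a definable type and $\St_\varphi(r)=\Stab_\varphi(p_r)$. So we need a definable type $r$ such that
\begin{enumerate}
\item[(a)] $r$ has dimension $e$,
\item[(b)] $\theta\in r$ for each $\theta\in\tp(f(a)/M)$, and
\item[(c)] $N\subseteq\St_\varphi(r)$ for each $\varphi$.
\end{enumerate}
This is a small set of relatively definable conditions on the pro-definable set of definable types; for (c) we use Lemma~\ref{containN}(2). By saturation, it suffices to satisfy (a), together with (b) for one $\theta$ and (c) for a finite set $\Delta$ of formulas.

For $z\in\Omega_o^e$, let $r_z$ be the product of the types $z_1^+,\dots,z_e^+$, where $z_i^+$ is the cut just above $z_i$. It has dimension $e$, is definable uniformly in $z$, and contains every neighborhood of $z$. Put
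\[ Z=\{z:\theta\in r_z\},\qquad H_z=\bigcap_{\varphi\in\Delta}\St_\varphi(r_z). \]

We claim that each finite $A\subseteq N$ lies in $H_z$ for some $z\in Z$. Let $z\in\Mm$ realize $\tp(f(a)/MA)$. Then $\dim(z/MA)=e$, so every $MA$-definable set containing $z$ is a neighborhood of $z$. Hence $r_z$ extends $\tp(f(a)/MA)$. It follows that $z\in Z$, that $p_{r_z}$ is defined, and that $p_{r_z}$ agrees with $p$ over $MA$. If $a'\models p_{r_z}$ and $g\in A$, we therefore have $ga'\sim_Ma'$. Since $a'$ is free, $ga'\sim_\Mm a'$. So $g$ fixes $p_{r_z}$, proving the claim.

By Lemma~\ref{cover} and Fact~\ref{omin}(2), there is a definable type $\tau(z)$ on $Z$ containing the formula ``$g\in H_z$'' for every $g\in N$. Let $z\models\tau$ and $z'\models r_z|\Mm z$. Then $r=\tp(z'/\Mm)$ is definable, has dimension $e$ and contains $\theta$. Moreover $N\subseteq\St_\varphi(r)$ for $\varphi\in\Delta$, because $N\subseteq H_z$.
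\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $q$ be given by Proposition~\ref{key}. By Lemma~\ref{containN}(1), each $\Stab_\varphi(q)$ meets $H_0$ in a subgroup of finite index. So the $H_0$-orbit of $q$ is small, and $H_0$ has \dfg{} by Lemma~\ref{subdfg}.

The group $G/H_0$ is definably amenable and definable in $\Omega$. Proposition~\ref{omegagroups} gives a normal \dfg{} subgroup $H/H_0$ whose quotient $C$ has the required form. By Fact~\ref{basic}(2), $H$ has \dfg. The converse is part of Fact~\ref{basic}(3).
\end{proof}

\section{Definably amenable groups in ACVF}\label{sec4}
In this section $T$ is a completion of ACVF. A type-definable group $S$ is \emph{connected stably dominated} if it carries a stably dominated global type fixed by left translations. This type is unique and is also fixed by right translations. We call it the \emph{generic} of $S$.

\begin{fact}\label{sd}
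\begin{enumerate}
\item An invariant global type is stably dominated iff it is generically stable, iff every definable map to $\Gamma$ is constant on it. Such types are definable, commute with all invariant types, and are closed under products and pushforwards \cite[Chapter~2]{hl}.
\item If $M$ is maximal and $\gamma$ enumerates $\Gamma(Ma)$, then $\tp(a/M\gamma)$ has a unique $M\gamma$-invariant global extension, and this extension is stably dominated \cite[Theorem~12.18]{hhm2}, \cite[Lemma~3.4.12]{hhm1}.
\item The stably dominated types on a definable set are uniformly definable and form a pro-definable set \cite[Theorem~3.1.1]{hl}.
\item Let $S$ be connected stably dominated, defined over a model $M$, and let $a$ be generic in $S$ over $M$. There is a relatively $M$-definable homomorphism $\rho$ from $S$ to an algebraic group over $k$ such that $k(Ma)\subseteq\acl(M\rho(a))$ \cite[Proposition~4.6]{hrk}.
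\end{enumerate}
\end{fact}
In \cite{hrk} the target in (4) is a projective limit. One term suffices, since $k(Ma)$ has finite transcendence degree over $k(M)$.

By (1) and (2), a definable set is $\Gamma$-internal iff every stably dominated type on it is realized. Hence a set which maps to a $\Gamma$-internal set with $\Gamma$-internal fibers is $\Gamma$-internal. By generic stability, a definable set containing an infinite Morley sequence of a stably dominated type belongs to that type. In particular, a definable subgroup containing an infinite Morley sequence of the generic of $S$ contains $S$.

For a definable group $D$, let $D^\flat$ be the intersection of the definable subgroups $X$ such that $D/X$ is $\Gamma$-internal. Normal $X$ suffice, because a group acting faithfully on a $\Gamma$-internal set is $\Gamma$-internal. Choose a normal such subgroup $D_0$ maximizing $\dim(D/D_0)$. Arguing as in Lemma~\ref{containN}(1), and using the previous paragraph, we get
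\[ D^\flat=(D_0)^\flat=(D_0)^0. \]
By Fact~\ref{sd}(1), every connected stably dominated subgroup of $D$ lies in $D^\flat$.

\begin{lemma}\label{fixtype}
Let $D$ have \dfg, and let $A\subseteq D^\flat$ be small. Then $A$ fixes some stably dominated type on $D$.
\end{lemma}
\begin{proof}
Let $q$ witness \dfg{} over a maximal model $M$, and let $a\models q$. For an $M$-definable function $F(x,y)$ into $\Gamma$, consider the $M$-definable subgroup
\[ X_F=\{g\in D(\Mm):F(hga,b)=F(ha,b)\text{ for all }h\in D(\Mm),\ b\in\Mm\}. \]

We claim that $D/X_F$ is $\Gamma$-internal. Let $g\in D(\Mm)$, let $\gamma$ enumerate $\Gamma(Mg)$, and let $g'\equiv_{M\gamma}g$ in $\Mm$. It suffices to show that $gX_F=g'X_F$. As $gq$ is $M$-invariant, we have $gq=g'q$. Let $u$ be the stably dominated extension of $\tp(g/M\gamma)$. Since $u$ commutes with $q$, both $g$ and $g'$ realize $u|M\gamma a$. Hence $F_0(ga)=F_0(g'a)$ for every $M$-definable function $F_0$ into $\Gamma$. By Proposition~\ref{dom}(2), every $\Mm$-definable function into $\Gamma$ agrees on the type $gq$ with some such $F_0$ plus a constant. So it takes the same value at $ga$ and $g'a$. This proves the claim.

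Thus $F(ga)=F(a)$ whenever $g\in D^\flat$ and $F$ is an $\Mm$-definable function into $\Gamma$. This includes characteristic functions. Take a maximal model $M_1\supseteq MA$ and $a_1\models q|M_1$ in $\Mm$, and let $\gamma_1$ enumerate $\Gamma(M_1a_1)$. Then $ga_1\equiv_{M_1\gamma_1}a_1$ for all $g\in A$. So $A$ fixes the unique invariant extension of $\tp(a_1/M_1\gamma_1)$.
\end{proof}

Call $S\le D$ an \emph{sd-subgroup} if it is connected stably dominated and is the intersection of a small family of definable subgroups. By compactness, a relatively definable homomorphism from such an $S$ to a definable group extends to some definable subgroup containing $S$.

\begin{lemma}\label{sdsub}
If $D$ has \dfg, then every small $A\subseteq D^\flat$ lies in an sd-subgroup of $D$.
\end{lemma}
\begin{proof}
Let $r$ be a stably dominated type on $D$ fixed by $A$. Let $(a_1,a_2,a_3)\models r^{\otimes3}$ and $u=\tp(a_1a_2^{-1}/\Mm)$. Let $S$ be the intersection of all definable subgroups on which $u$ concentrates. For $g\in A$, both $ga_1a_2^{-1}$ and $a_1a_2^{-1}$ realize $u$, so $A\subseteq S$.

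We first check that $S$ is a small intersection. Let $M$ be a small model defining $D$ and $u$. By Baldwin--Saxl, each definable subgroup in $u$ belongs to an $M$-definable family of subgroups in $u$ which is closed under finite intersections. Suppose some member omits a realization of $u|M$. By homogeneity, every term of a Morley sequence of $u$ over $M$ is omitted by some member. Then single members omit arbitrarily many terms, contradicting generic stability. So the intersection of the family is an $M$-definable subgroup in $u$. Thus $S$ is the intersection of the $M$-definable subgroups in $u$.

Let $X$ be one of these. The image of $u$ in any $\Gamma$-internal quotient of $X$ is a single element. That element is idempotent, since $(a_1a_2^{-1})(a_2a_3^{-1})=a_1a_3^{-1}$. So $u$ concentrates on $X^\flat$. By Lemma~\ref{subdfg}, $X$ has \dfg. Apply Lemma~\ref{fixtype} to $X$ and an infinite Morley sequence of $u$ in $X^\flat$. We get a stably dominated type $r'$ such that
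\[ r'\text{ concentrates on }X,\qquad u\text{ concentrates on }\Stab_\varphi(r')\text{ for every }\varphi. \]
These are relatively definable conditions on $r'$. By Fact~\ref{sd}(3) and saturation, a single $r'$ satisfies them for all $X$. Then $r'$ concentrates on $S$, and $S\subseteq\Stab(r')$ by the definition of $S$.
\end{proof}

By including a Morley sequence in $A$, we can also make the sd-subgroup contain any given sd-subgroup. It remains to replace type-definable groups by definable ones.

For an sd-subgroup $S\le D$, let $d(S)$ be the largest dimension of $\rho(S)$, where $\rho$ is a relatively definable homomorphism to an algebraic group over $k$. This is bounded in terms of $D$. Note that $\rho(S)$ is an algebraic subgroup, since $k$ is $\omega$-stable.

\begin{lemma}\label{grow}
Let $S\subsetneq S'$ be sd-subgroups, and let $\rho$ be a relatively definable homomorphism from $S'$ to an algebraic group over $k$. Then $d(S')>\dim\rho(S)$.
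\end{lemma}
\begin{proof}
Take a definable subgroup $X$ containing $S$ but not $S'$, and a maximal model $M$ defining everything. Let $a$ be generic in $S'$ over $M$, and let $s$ be generic in $S$ over $Ma$. The two generics commute, so $sa$ is generic in $S'$ over $M$.

The coset $Xa=Xsa$ is not in $M$, since $S'\not\subseteq X$. As $\Gamma(Ma)=\Gamma(M)$, Lemma~\ref{unif} gives some $z\in k(M,Xa)\setminus k(M)$. Meanwhile $\rho(sa)=\rho(s)\rho(a)$ has transcendence degree $\dim\rho(S)$ over $k(Ma)$, which contains $z$. Both $z$ and $\rho(sa)$ are definable over $M,sa$. So $k(M,sa)$ has transcendence degree greater than $\dim\rho(S)$ over $k(M)$. Now apply Fact~\ref{sd}(4).
\end{proof}

\begin{lemma}\label{fin}
If $E$ is a definable group and $E^0$ is connected stably dominated, then $[E:E^0]$ is finite.
\end{lemma}
\begin{proof}
Let $q$ be the generic of $E^0$. Take a maximal model $M$ defining $E$ and meeting every coset of $E^0$. Each coset carries a unique translate of $q$, which is $M$-definable. Take $\rho$ as in Fact~\ref{sd}(4). After passing to a subgroup of finite index, we may assume that $\rho$ is defined on $E$ and $\rho(E)=\rho(E^0)$.

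We claim that if $x\in E$ and $\rho(x)$ is generic in $\rho(E)$ over $M$, then $x\models(xq)|M$. Let $a\models q|Mx$. Then $xa\models(xq)|M$, and $\rho(xa)$ and $\rho(a)$ are algebraically independent over $k(M)$. By the choice of $\rho$, so are $k(M,xa)$ and $k(Ma)$. Stable domination gives $xa\models(xq)|Ma$. The claim follows, since $xq$ is fixed by right translation by $a^{-1}$.

Now let $c$ be generic in $\rho(E)$ over $M$. Lift a transcendence basis of $c$ over $k(M)$ to a tuple $\tilde c$ in $\Oo$. All such lifts have the same type over $M$. It follows that every element of the model $\acl(M\tilde c)$ has an isolated type over $Mc$. This model contains $c$, and so contains some $x\in E$ with $\rho(x)=c$. By the claim, the set of realizations of $\tp(x/Mc)$ is
\[ xE^0\cap\rho^{-1}(c)=x(E^0\cap\ker\rho). \]
So $E^0\cap\ker\rho$ is definable, and therefore has finite index in $\ker\rho$. Finally, $E=E^0\cdot\ker\rho$.
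\end{proof}

\begin{proposition}\label{flat}
Let $D$ have \dfg.
\begin{enumerate}
\item $D^\flat$ is definable.
\item Every small subset of $D^\flat$ lies in a definable connected stably dominated subgroup.
\end{enumerate}
\end{proposition}
\begin{proof}
Recall that all definable subgroups of $D$ have \dfg.
\begin{enumerate}
\item Replacing $D$ by $D_0$, we must show that $[D:D^0]$ is finite. Call a definable subgroup $E$ \emph{large} if $ED^0$ has finite index in $D$. Choose a large $E$ and a definable homomorphism $\rho$ from $E$ to an algebraic group over $k$, with $d=\dim\rho(E)$ as large as possible.

The group $E/E_0$ is definable in $\Gamma$, so it has a least definable subgroup of finite index. Its profinite quotient $ED^0/E_0D^0$ is therefore finite, and $E_0$ is large. Also $\rho(E)/\rho(E_0)$ is finite by orthogonality. So we may replace $E$ by $E_0$ and assume $E^\flat=E^0$.

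Let $M_0$ be a small model defining $E$ and $\rho$, and let $M_1\succ M_0$ be small and $|M_0|^+$-saturated. By Lemma~\ref{sdsub}, there is an sd-subgroup $S\le E^0$ containing $E^0(M_1)$. The image of $E^0(M_1)$ is Zariski dense in $\rho(E^0)$, so $\dim\rho(S)=d$.

Suppose $S\ne E^0$. By Lemmas~\ref{sdsub} and \ref{grow}, there is an sd-subgroup $S'\supsetneq S$ of $E$ with $d(S')>d$. So some definable subgroup $E'\supseteq S'$ of $E$ maps definably onto a group in $k$ of dimension greater than $d$. Put $E'$ in an $M_0$-definable family $(E_z)$ of subgroups of $E$ which all have such a quotient. Every finite subset of $E^0$ is conjugate over $M_0$ to a subset of $E^0(M_1)$, so it lies in some $E_z$.

Let $W\supseteq E^0$ be given by Lemma~\ref{cover}. It contains a definable subgroup $E''$ of finite index in $E$. Some $E_z$ contains a set of representatives for $E''/E^0$. Since $E^0\subseteq D^0$, this $E_z$ is large, contradicting the choice of $d$.

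Thus $E^0=S$, and $[E:E^0]$ is finite by Lemma~\ref{fin}. So $ED^0/D^0$ is finite, and hence so is $D/D^0$.

\item Among the sd-subgroups containing the given set, choose $S$ maximizing $d(S)$. Extend a homomorphism witnessing $d(S)$ to a definable subgroup $E\supseteq S$. If $S\ne E^\flat$, then Lemmas~\ref{sdsub} and \ref{grow}, applied in $E$, contradict the choice of $S$. So $S=E^\flat$, which is definable by (1). \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $G$ be definably amenable. By Theorem~\ref{th1}, it has a normal \dfg{} subgroup $D$ with $\Gamma$-internal quotient. Let $H=D^\flat$. This is definable by Proposition~\ref{flat}, it is normal in $G$, and $G/H$ is $\Gamma$-internal.

Take a small model $M_0$ defining $H$ and a small $|M_0|^+$-saturated $M_1\succ M_0$. By Proposition~\ref{flat}, there is a definable connected stably dominated subgroup $S_{c_0}\le H$ containing $H(M_1)$, where $c_0$ is its parameter. Consider the conjugates $S_c$, for $c\models\tp(c_0/M_0)$. Every finite subset of $H$ lies in one of them, and by saturation so does every small subset. Using Morley sequences, we see that any small collection of connected stably dominated subgroups of $H$ lies in a single $S_c$. So the family is directed with union $H$, and $H$ is limit stably dominated.

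The converse follows from Fact~\ref{basic}(3) and Proposition~\ref{omegagroups}(1), since a limit of the generics along a directed family gives an invariant type on its union.
\end{proof}

\section{Arbitrary groups in ACVF}\label{sec5}
In this section $T$ is ACVF with residue characteristic $0$. The main task is to find a largest definably amenable normal subgroup. Dividing repeatedly by infinite normal subgroups need not terminate, as the balls in $K/\Oo$ show. We separate the quotients which lower a rank from those which do not, and remove all of the latter in one step.

Following \cite{hrk}, call a definable set \emph{boundedly imaginary} if every definable map from it to $\Gamma$ has bounded image. This property passes to subsets, products and images.

By \cite{hhm1}, we may regard any definable set as a subset of a product of the sorts $K$, $\mathcal S_n$ and $\mathcal T_n$. Here $\mathcal S_n$ is the set of lattices $\Lambda\subseteq K^n$, and $\mathcal T_n$ is the union of the sets $\Lambda/\mm\Lambda$. For an element $x$ of such a product, let $\ell(x)$ be the least value $v(c)\ge0$ such that $c\Oo^n\subseteq\Lambda\subseteq c^{-1}\Oo^n$ for each lattice $\Lambda$ occurring in $x$.

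\begin{lemma}\label{bi}
A definable set $X$ is boundedly imaginary iff its $K$-coordinates take finitely many values and $\ell$ is bounded on $X$. In particular, this property is definable in families.
\end{lemma}
\begin{proof}
The conditions are necessary, because an infinite definable subset of $K$ contains a ball around some point $b$, on which $v(x-b)$ is unbounded.

Conversely, assume the conditions, and let $\Mm'=\acl(\Mm t)$ with $t\ne0$ and $v(t)>\Gamma(\Mm)$. Every element of $K(\Mm')$ whose valuation is bounded below in $\Gamma(\Mm)$ differs from an element of $K(\Mm)$ by something of valuation greater than $\Gamma(\Mm)$. For $x\in X(\Mm')$, apply this to the entries of bases of the lattices in $x$, and of representatives of its $\mathcal T_n$-coordinates. The bound on $\ell$ shows that the resulting vectors over $\Mm$ give the same lattices and cosets. So $X(\Mm')=X(\Mm)$. Hence every $\Mm$-definable map $X\to\Gamma$ is bounded by $\pm v(t)$ in $\Mm'$, and so is bounded in $\Mm$.
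\end{proof}

\begin{lemma}\label{biamen}
Every boundedly imaginary group $G$ is definably amenable.
\end{lemma}
\begin{proof}
Otherwise, the Hahn--Banach theorem gives finitely many definable sets $X_i\subseteq G$ and elements $g_i\in G$, possibly with repetitions, such that
\begin{equation*}
\sum_i(1_{X_i}-1_{g_iX_i})\ge1\quad\text{everywhere on }G.\tag{$\ast$}
\end{equation*}
By Lemma~\ref{bi}, this situation is described by a first-order sentence. So we may assume that it occurs in the Puiseux field $M=\bigcup_m\Cc((t^{1/m}))$. After renaming $t$, everything is defined over $L=\Cc((t))$, including each of the finitely many values of the $K$-coordinates. Let $G_L\le G(M)$ be the subgroup fixed by $\Aut(M/L)$. It contains the $g_i$.

Let $\Lambda$ be a lattice fixed by $\Aut(M/L)$. It has a basis over some $L'=\Cc((t^{1/m}))$. Put $\Lambda'=\Lambda\cap(L')^n$. The cyclic group $\Aut(L'/L)$ has an eigenbasis in $\Lambda'/t^{1/m}\Lambda'$. By averaging, this lifts to a basis of $\Lambda'$ consisting of eigenvectors. Each eigenvector has the form $t^\gamma w$ with $w\in L^n$ and $\gamma\in\Qq\cap[0,1)$. Averaging also shows that each fixed element of $\Lambda/\mm\Lambda$ has a representative $w\in L^n$.

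Let the integer $n_0$ bound $\ell$ on $G$. For lattices occurring in $G$, the entries of these vectors $w$ have valuation at least $-n_0-1$. Deleting their terms of degree greater than $n_0$ changes neither the lattice nor the coset. So the elements of $G_L$ are described by a bounded number of complex coefficients and rational exponents. That is, there is an $L$-definable partial map $\pi:K^\alpha\times\Gamma^\beta\to G$ with
\[ \pi(\Cc^\alpha\times\Qq^\beta)=G_L. \]

For any $\alpha$ and $\beta$, every $M$-definable subset of $K^\alpha\times\Gamma^\beta$ meets $\Cc^\alpha\times\Qq^\beta$ in a set definable in $\Omega(M)=\Cc\sqcup\Qq$. By quantifier elimination, it suffices to check that for $P\in M[x]$, the function $v(P(x))$ takes finitely many values on $\Cc^\alpha$, each on a constructible set. Write $P=\sum_jt^{j/m}P_j$ with $P_j\in\Cc[x]$. Then $v(P(x))$ is the least $j/m$ with $P_j(x)\ne0$. The $P_j$ have bounded degree, so finitely many of them span the rest, and the assertion follows.

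Thus $\pi$ interprets the group $G_L$ in $\Omega(M)$, in such a way that the sets $X_i\cap G_L$ are definable. By Proposition~\ref{omegagroups}(1), $G_L$ carries an invariant measure on its definable sets. Integrating $(\ast)$ gives $0\ge1$.
\end{proof}

\begin{proposition}\label{radical}
Every definable group $G$ has a definably amenable definable normal subgroup $R$ such that $G/R$ has no non-trivial definably amenable definable normal subgroup.
\end{proposition}
\begin{proof}
For a definable set $X$, put
\[ \rk(X)=\max_{x\in X(\Ll)}\Big(\trdeg\big(K(\Mm x)/K(\Mm)\big)+\dim_\Qq\big(\Gamma(\Mm x)/\Gamma(\Mm)\big)\Big). \]
If $X$ is a quotient of a subset of $K^n$, then $\rk(X)\le2n$.

Suppose that $A$ is a definable normal subgroup of a definable group $Q$, and that $A$ is not boundedly imaginary. We claim that $\rk(Q/A)<\rk(Q)$. Take $y\in(Q/A)(\Ll)$ attaining the maximum. The fiber over $y$ is not boundedly imaginary. By Lemma~\ref{bi}, either $\ell$ or some $K$-coordinate takes infinitely many values on it. So at some $x$ in the fiber, this function takes a value outside $\acl(\Mm y)$. As $y\in\dcl(\Mm x)$, the claim follows.

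Choose a definably amenable definable normal subgroup $R_0$ minimizing the rank of $Q=G/R_0$. By the claim and Fact~\ref{basic}(3), every definably amenable definable normal subgroup of $Q$ is boundedly imaginary. All of them therefore lie in
\[ Z=\{g\in Q:\text{the conjugacy class of $g$ is boundedly imaginary}\}. \]
This is a normal subgroup, and it is definable by Lemma~\ref{bi}.

We claim that $Z$ is definably amenable. Let $F\subseteq Z$ be finite. Let $C$ be the centralizer of $F$ in $Z$, and let $D\supseteq F$ be the centralizer of $C$ in $Z$. Then $D\cap C$ is central in $D$. The quotient $D/(D\cap C)$ embeds, as a set, in the product of the conjugacy classes of the elements of $F$, so it is boundedly imaginary. By Lemma~\ref{biamen} and Fact~\ref{basic}(3), $D$ is definably amenable, and hence so is $Z$.

Let $R$ be the preimage of $Z$ in $G$. A definably amenable definable normal subgroup of $G/R=Q/Z$ pulls back to such a subgroup of $Q$, which must lie in $Z$.
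\end{proof}

Call a definable group \emph{good} if some definable subgroup of finite index maps definably onto $\mathbf A(K)$ with definably amenable kernel, where $\mathbf A$ is a possibly empty product of adjoint simple algebraic groups. Note that $\mathbf A(K)$ is a product of infinite simple groups, so it has no proper subgroup of finite index and no non-trivial finite normal subgroup. Hence goodness is unaffected by passing to or from subgroups of finite index, or to or from quotients by finite normal subgroups. It also passes from $G/H$ to $G$ when $H$ is definably amenable.

\begin{lemma}\label{linear}
Every definable subgroup $G\le\GL_n(K)$ is good.
\end{lemma}
\begin{proof}
Pass to the identity component of the Zariski closure of $G$, and divide by its largest solvable normal subgroup. We may then assume that $G$ is Zariski dense in a product $\prod_i\mathbf A_i(K)$ of adjoint simple groups. Being definable and of full dimension, $G$ is open.

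By a theorem of Tits \cite[Theorem~(T)]{prasad}, proper open subgroups of $\mathbf A_i(K)$ have bounded matrix entries. We need this only for definable subgroups, so it transfers from the Puiseux field to $\Mm$. If the projection of $G$ to $\mathbf A_i(K)$ is unbounded, it is therefore onto. Then $G\cap\mathbf A_i(K)$ is an open normal subgroup of $\mathbf A_i(K)$, so $\mathbf A_i(K)\subseteq G$. Thus $G$ is the product of some of the factors with a definable group $G'\le\GL_m(K)$ having bounded entries.

The group $G'$ preserves $\Lambda=\bigcap_{g\in G'}g\Oo^m$. This definable $\Oo$-module lies between two lattices, so it is isomorphic to a product of copies of $\Oo$ and $\mm$ \cite[Lemma~2.2.4]{hhm1}. It meets each line in a closed ball, so it is a lattice. Hence $G'$ is conjugate to a subgroup of the stably dominated group $\GL_m(\Oo)$. By Lemma~\ref{subdfg}, $G'$ has \dfg.
\end{proof}

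\begin{fact}[{\cite[Theorem~1]{hhp}}]\label{ss}
Let $G$ be an infinite definable group with no infinite definable abelian normal subgroup. Up to subgroups of finite index and quotients by finite normal subgroups, $G$ is definably isomorphic to $G_1\times G_2$, for some definable subgroups $G_1\le\GL_n(K)$ and $G_2\le\GL_m(k)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{th3}]
\begin{enumerate}
\item Let $R$ be as in Proposition~\ref{radical}. Since we can pull $B$ back along $G\to G/R$, we may assume that $R$ is trivial. Groups definable in $k$ are definably amenable, so $G$ is good by Fact~\ref{ss} and Lemma~\ref{linear}. Take a witnessing map $G'\to\mathbf A(K)$, where we may assume that $G'$ is normal in $G$. Its kernel has finitely many conjugates in $G$, all normal in $G'$. Their product is a definably amenable normal subgroup of $G$, so it is trivial. We may thus identify $G'$ with $\mathbf A(K)$.

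Let $B$ be a Borel subgroup of $\mathbf A(K)$. It is solvable, so definably amenable. For $g\in G$, the group $g^{-1}Bg$ is a maximal solvable subgroup of $\mathbf A(K)$, hence Zariski closed. It has the same dimension as $B$, so it is a Borel subgroup. By the Bruhat decomposition, $gG'$ is a finite union of double cosets of $B$. So $B\backslash G/B$ is finite.

\item Take $B$ as in (1). By Theorem~\ref{th2}, $B$ has a limit stably dominated definable normal subgroup $H$ with $B/H$ internal to $\Gamma$. For $w\in G$, the map $(bH,b'H)\mapsto Hbwb'H$ is a definable surjection from $(B/H)^2$ onto $H\backslash BwB/H$. So $H\backslash G/H$ is a finite union of $\Gamma$-internal sets. \qedhere
\end{enumerate}
\end{proof}

The assumption on the residue characteristic is needed for our proof of Lemma~\ref{biamen} and for Fact~\ref{ss}. We have not removed it, but we expect that it can be removed.

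\begin{conjecture}\label{conj}
Part (1) of Theorem~\ref{th3} holds in every algebraically closed valued field.
\end{conjecture}
By Theorem~\ref{th2}, this would give part (2) in all characteristics as well.

\appendix

\section{Domination over maximal models}\label{appA}
We prove Proposition~\ref{dom} by the method of separated bases from \cite[Chapter~12]{hhm2}. Since $\Omega$ is stably embedded and eliminates imaginaries, every element $x$ satisfies
\begin{equation*}
\tp(x/M\,\Omega(Mx))\vdash\tp(x/M\Omega).\tag{$\dagger$}
\end{equation*}
In particular, $x\sim_Mx'$ iff $x\equiv_{M\Omega}x'$. It follows that if $x\sim_Mx'$, then for each $y$ there is $y'$ with $(x,y)\sim_M(x',y')$.

\begin{proof}[Proof of Proposition~\ref{dom}]
We first reduce (1) to tuples from $K$. Take a tuple $\tilde a$ from $K$ with $a\in\dcl(\tilde a)$. Some conjugate of $\Omega(M\tilde a)$ over $M\,\Omega(Ma)$ is $\acl$-independent from $\Omega(Mb)$ over $\Omega(Ma)$. By $(\dagger)$, it is also a conjugate over $Ma$. So we can choose $\tilde a$ independent from $b$ over $M$. In the same way, choose a lift $\tilde b$ of $b$ independent from $\tilde a$. Finally, choose lifts $\tilde a'\sim_M\tilde a$ and $\tilde b'\sim_M\tilde b$ of $a'$ and $b'$. It suffices to treat the lifts.

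So let $a$ and $b$ be tuples from $K$. The theory eliminates quantifiers in the three sorts $K,k,\Gamma$, with symbols for $v$ and for $(x,y)\mapsto\res(x/y)$ \cite{hhm1,mellor}. We must therefore show, for $P,Q\in M[x,y]$, that the following agree at $(a,b)$ and $(a',b')$: the value $v(P)$, the sign of $P$ in RCVF, and $\res(P/Q)$ when $v(P)=v(Q)\neq\infty$.

By \cite[Lemma~12.2]{hhm2}, the $M$-span of the coefficients of $P(a,y)$ and $Q(a,y)$ has a basis $e_1(a),\dots,e_m(a)$, with $e_i\in M[x]$, such that
\begin{itemize}
\item $v(\sum_ic_ie_i(a))=\min_iv(c_ie_i(a))$ for all $c_i\in K(M)$, and
\item if $v(e_i(a))-v(e_j(a))\in\Gamma(M)$, then $v(e_i(a))=v(e_j(a))$.
\end{itemize}
Write $P(a,y)=\sum_i\lambda_i(y)e_i(a)$ with $\lambda_i\in M[y]$. The same identity holds for $a'$. If every $\lambda_i(b)$ is zero, then $P$ vanishes at both points.

Otherwise, let $I$ be the set of indices minimizing $v(\lambda_i(b)e_i(a))$, and fix $j\in I$. Independence gives $\Gamma(Ma)\cap\Gamma(Mb)=\Gamma(M)$, so $v(e_i(a))=v(e_j(a))$ for $i\in I$. The residues of $e_i(a)/e_j(a)$, for $i\in I$, are linearly independent over $k(M)$. The extension $k(Ma)/k(M)$ is regular, so independence makes $k(Ma)$ linearly disjoint from $k(Mb)$ over $k(M)$. Hence
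\[ u=\sum_{i\in I}\res\frac{\lambda_i(b)}{\lambda_j(b)}\cdot\res\frac{e_i(a)}{e_j(a)}\ne0, \]
and $P(a,b)/(\lambda_j(b)e_j(a))$ has residue $u$. The set $I$ and the element $u$ are the same for $(a',b')$, since $a\sim_Ma'$ and $b\sim_Mb'$. This handles the value and the sign of $P$.

Similarly, $Q(a,b)/(\mu_l(b)e_l(a))$ has a nonzero residue $w$, for some $\mu_l\in M[y]$, with the same data at $(a',b')$. If $v(P)=v(Q)$, then $v(e_j(a))=v(e_l(a))$ as before, and
\[ \res\frac{P(a,b)}{Q(a,b)}=\frac uw\cdot\res\frac{\lambda_j(b)}{\mu_l(b)}\cdot\res\frac{e_j(a)}{e_l(a)}. \]
Again this is the same for $(a',b')$, proving (1).

By (1), an automorphism fixing $M$, $\Omega(Ma)$ and $\Omega(Mb)$ fixes $\Gamma(Mab)$. Part (2) follows, since $\Gamma$ is a pure ordered group orthogonal to $k$.
\end{proof}

\section{Groups definable in $k\sqcup\Gamma$}\label{appB}
By stable embeddedness, each of \dfg, \fsg{} and definable amenability means the same in $\Omega$ as in $\Mm$.

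\begin{proof}[Proof of Proposition~\ref{omegagroups}]
In ACVF, the main theorem of \cite{bm} gives a $k$-internal definable normal subgroup of $Q$ with $\Gamma$-internal quotient. The subgroup is stable, so it has \dfg. The quotient is abelian-by-finite \cite{es}. By Fact~\ref{basic}, this proves (1), and reduces (2) to the case where $Q$ is definable in the o-minimal structure $\Omega_o$.

We now follow \cite{cp}. Let $R$ be the solvable radical of $Q^0$, and let $W$ be the largest torsion-free definable normal subgroup of $R$. Then $W$ is normal in $Q$, and $R/W$ is definably compact \cite[Theorem~5.8]{edmundo}, \cite[Proposition~2.2]{cp}.

Modulo its finite center, $Q^0/R$ is a product of definably simple groups, each semialgebraic over a definable real closed field \cite[Theorem~4.1]{pps}. These groups are definably amenable, so they are definably compact \cite[Proposition~4.6]{cp}. Hence $Q/W$ is definably compact. It has \fsg{} by \cite[Theorem~8.1]{hpp}; see \cite{et,emprt} for o-minimal structures which do not expand a field.

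Finally, $W$ has a definable subnormal series with one-dimensional torsion-free quotients \cite[Theorem~4.5]{cos}. Each quotient is an o-minimal ordered group, whose type at $+\infty$ is definable and translation invariant. So $W$ has \dfg{} by Fact~\ref{basic}(2).
\end{proof}

\end{document}
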